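# Bi-CGSTAB with a random shadow vector converges at the GMRES rate

Claude

*Autonomous unpublished manuscript*

**Abstract:** Bi-CGSTAB is a standard solver for nonsymmetric linear systems, yet no a priori bound on its residuals appears to be known. We prove one, in exact arithmetic. Let the matrix be real and normal with positive definite symmetric part, and let the shadow vector be Gaussian. With high probability, the residual at every step $k$ is at most the worst-case GMRES residual at step $k$ times a factor independent of $k$. For bounded condition number, this factor is polynomial in the dimension and in the inverse eigenvalue gap. The theorem extends to a class of non-normal matrices. For normal matrices we also obtain a linear rate that does not involve the gap. An example shows that without normality Bi-CGSTAB can diverge although BiCG and GMRES(1) both converge.

*Keywords:* Bi-CGSTAB, Krylov subspace methods, random shadow vector, formal orthogonal polynomials.

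*AMS Subject Classification:* 65F10, 65Y20, 41A21, 60E15.

## 1. Introduction

A Bi-CGSTAB residual is built from two polynomials, and this paper has one part for each. The first part is deterministic. It gives conditions under which the stabilizing polynomial preserves the convergence of the sequence to which it is applied. The second part is probabilistic. It verifies these conditions for the BiCG polynomials generated by a Gaussian shadow vector, and deduces that Bi-CGSTAB converges at the rate of GMRES.

We begin with the method, which is due to van der Vorst [V]. Consider a real linear system with matrix $A$ of order $n$ and initial residual $b$. Choose a *shadow vector* $c\in\mathbb R^n$, and put
$$\omega(s)=\frac{s^TAs}{\|As\|^2},\qquad s\neq0 .$$
Starting from $r_0=p_1=b$, Bi-CGSTAB computes
$$
\begin{aligned}
&\alpha_k=\frac{c^Tr_{k-1}}{c^TAp_k},\qquad s_k=r_{k-1}-\alpha_kAp_k,\qquad \omega_k=\omega(s_k),\\
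&r_k=(I-\omega_kA)s_k,\qquad p_{k+1}=r_k+\frac{\alpha_k}{\omega_k}\,\frac{c^Tr_k}{c^Tr_{k-1}}\,(I-\omega_kA)p_k .
\end{aligned}\tag{1.1}
$$
The approximate solution is incremented by $\alpha_kp_k+\omega_ks_k$, and $r_k$ is its residual. A step costs two products with $A$, and only a fixed number of vectors is stored. One has
$$r_k=Q_k(A)P_k(A)b,\qquad Q_k(x)=\prod_{j=1}^k(1-\omega_jx),\tag{1.2}$$
where $P_k$ is the residual polynomial of the biconjugate gradient method (BiCG) [Fl]. The factors of $Q_k$ are one-dimensional minimal residual steps, that is, steps of GMRES(1).

Let us recall what is known. GMRES [SS] minimizes the residual over all polynomials of degree $k$, at the price of storing $k$ vectors. By the theorem of Faber and Manteuffel [FM], short recurrences cannot reproduce this minimization in general. GMRES(1) converges linearly when $A+A^T$ is positive definite [EES, St]. For BiCG and its relatives, the bounds of [FN, BC, TY] contain quantities produced by the iteration itself. Greenbaum [Gr] showed that, for about $n/2$ steps, any three-term recurrence arises from some shadow vector. For Bi-CGSTAB, the standard references [Ba, Gu] contain no convergence theorem, and stagnation is observed on problems where BiCG does well [SF]. The role of rounding errors in this phenomenon is analysed in [SV].

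Random shadow vectors have a long history. Joubert [J] studied them as a remedy for breakdown. The experiments of [STD] examine their effect on the reliability of Bi-CGSTAB. Sonneveld [So] used them to explain statistically why IDR($s$), which is equivalent to Bi-CGSTAB when $s=1$, approaches GMRES for large $s$. None of these works bounds the residuals of (1.1) a priori.

Such a bound has to overcome two obstacles.

1. The polynomial $P_k$ is orthogonal with respect to an indefinite form, and it has no minimizing property.
2. Each factor of $Q_k$ is optimal only for the vector $s_k$ from which it was computed. On other parts of the spectrum it can be as large as the condition number. Bounding the two polynomials in (1.2) separately therefore loses a factor exponential in $k$.

The second obstacle is the one specific to Bi-CGSTAB, and we treat it by comparing different steps with each other. We show that, for a Gaussian shadow vector, the norm of $Q(A)P_l(A)b$ is almost non-increasing in $l\ge\deg Q$ after a suitable normalization. This holds for all polynomials $Q$ at once. It allows us to trace a large component of the residual back to an earlier step at which a lower part of the spectrum was dominant. After logarithmically many such moves the spectrum is exhausted. The outcome, Theorem 3.1, is that with high probability
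$$\|r_k\|\le \Gamma^{\,C\log(2K)}\,\min_{\deg q\le k,\ q(0)=1}\ \max_{\lambda\in\operatorname{spec}A}|q(\lambda)|\ \|b\|\qquad\text{for all }k$$
when $A$ is normal and $A+A^T$ is positive definite. Here $K$ is a condition number, and $\Gamma$ is proportional to $K$, to the dimension and to the inverse eigenvalue gap.

Sections 1 and 2 form the deterministic part. Subsections 1.1 and 1.2 fix the notation, Subsection 1.3 states the results, and Section 2 proves them. Section 3 states the results for a Gaussian shadow vector, and Sections 4 and 5 prove them. The appendix collects some auxiliary facts.

### 1.1. The setting.

Arithmetic is exact, norms are Euclidean, and $\|b\|=1$. We write $C$ for absolute constants. Throughout, $A$ is *positive real*, meaning that
$$\nu(A):=\min_{s\in\mathbb R^n,\ \|s\|=1}s^TAs>0 .$$
The residuals do not change when $A$ is multiplied by a positive number. We therefore assume that $\nu(A)=1$, and we set $K=1/\nu(A^{-1})$. For symmetric matrices $K$ is the usual condition number, and in general $K\le\|A\|^2$.

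For an eigenvalue $\lambda$ put $\zeta(\lambda)=\operatorname{Re}(1/\lambda)$. Since $\omega(s)$ is the Rayleigh quotient of $A^{-1}$ at $As$, we have
$$\|A^{-1}\|\le1,\qquad \|A\|\le K,\qquad \operatorname{Re}\lambda\ge1,\qquad \omega(s),\,\zeta(\lambda)\in[1/K,1].\tag{1.3}$$
For real $\omega$,
$$|1-\omega\lambda|^2=1+\omega|\lambda|^2\bigl(\omega-2\zeta(\lambda)\bigr).\tag{1.4}$$
Thus a step $\omega>0$ amplifies the eigenvalue $\lambda$ only if $\omega>2\zeta(\lambda)$.

When $A$ is diagonalizable, $\chi$ denotes the condition number of an eigenvector matrix, with $\chi=1$ if $A$ is normal. The spectral projections are denoted by $\Pi_\lambda$, and $\|\Pi_\lambda\|\le\chi$. We let $\Delta$ be the smaller of $1$ and the least distance between two distinct eigenvalues. Multiple eigenvalues are allowed.

### 1.2. The GMRES rate.

Our benchmark is
$$E_k=\min_{\deg q\le k,\ q(0)=1}\ \max_{\lambda\in\operatorname{spec}A}|q(\lambda)| .$$
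The $k$-th GMRES residual has norm at most $\chi E_k$. For normal $A$, the number $E_k$ is exactly the worst-case residual norm over all unit vectors $b$ [GG]. Taking $q(x)=(1-x/K)^k$ and using (1.3) and (1.4) gives
$$E_k\le(1-1/K)^{k/2}.\tag{1.5}$$

We measure non-normality by the following index.

**Definition 1.1:** For diagonalizable $A$ and $y>0$, let $\mathcal E_y\subset\mathbb R^n$ be the invariant subspace belonging to the eigenvalues with $\zeta(\lambda)\le y$. We denote by $\vartheta(A)$ the least number $\vartheta$ such that $\omega(s)\le\vartheta y$ for all $y>0$ and all nonzero $s\in\mathcal E_y$.

We have $\vartheta(A)\le1$ for normal matrices, and $\vartheta(A)\le(1+\chi)/2$ for matrices with real spectrum. These bounds, and one for complex spectra, are proved in Lemma A.1.

### 1.3. Control of the stabilizing polynomial.

In this subsection $v_0,\dots,v_N$ are arbitrary real vectors. We put $Q_0=1$ and define recursively
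$$s_k=Q_{k-1}(A)v_k,\qquad \omega_k=\omega(s_k),\qquad Q_k=(1-\omega_kx)Q_{k-1},\qquad r_k=Q_k(A)v_k .\tag{1.6}$$
If $s_k=0$ we stop, and set $s_j=r_j=0$ for $j\ge k$. Note that $\|r_k\|\le\|s_k\|$. Bi-CGSTAB is the case $v_k=P_k(A)b$.

The first condition below concerns the matrix, and the second concerns the sequence.

**Condition (A0).** $A$ is diagonalizable and $\eta:=1-\vartheta(A)/2>0$.

**Condition (A1).** There are numbers $B\ge1$ and $\sigma_0,\dots,\sigma_N>0$ such that, for all $0\le k\le l\le N$ and all polynomials $Q$ of degree at most $k$,
$$\frac{\|Q(A)v_l\|}{\sigma_l}\le B\,\frac{\|Q(A)v_k\|}{\sigma_k}.$$

**Theorem 1.2:** *Assume (A0) and (A1), and put $L=80nK^4\chi B/\eta$. Then, for $1\le k\le N$,*
$$\|r_k\|\le n\,L^{1+4\eta^{-1}\log K}\,\frac{\sigma_k}{\sigma_0}\,\|v_0\| .$$

**Remark:** The prefactor does not depend on $k$. The stabilizing polynomial therefore costs nothing in the rate of convergence.

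For normal matrices a slower rate holds with no condition on the sequence.

**Theorem 1.3:** *If $A$ is normal, then*
$$\min_{1\le k\le N}\|r_k\|\le 4K\sqrt N\,e^{-N/(2K^3)}\max_{1\le k\le N}\|v_k\| .$$

Hence, for normal $A$ and any shadow vector that causes no breakdown, the best Bi-CGSTAB residual decreases linearly as long as the BiCG residuals stay bounded. This is false for general positive real matrices, even when BiCG converges.

**Proposition 1.4:** *There are constants $C_0<\infty$ and $0<\rho<1$ with the following property. For every $N$ there are a positive real matrix $A$ of order $N+4$ with $K\le C_0$, and a unit vector $b$, such that Bi-CGSTAB with $c=b$ performs $N$ steps without breakdown and*
$$\|P_k(A)b\|\le C_0\rho^{k},\qquad \|r_k\|\ge C_0^{-1}\rho^{-k},\qquad 1\le k\le N .$$

**Remark:** On these matrices GMRES(1) reduces the residual norm by a factor $(1-1/C_0)^{1/2}$ or better at each step. So both constituents of Bi-CGSTAB converge at a uniform rate, while their product diverges.

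## 2. Control of the stabilizing polynomial and related results

The three subsections below prove Theorem 1.2, Theorem 1.3 and Proposition 1.4 in turn.

### 2.1. Induction over the spectrum.

A long step can only be produced by a vector with a substantial component at a low eigenvalue. The next lemma quantifies this.

**Lemma 2.1:** *Assume (A0). For every real $s\ne0$ there is an eigenvalue $\lambda$ such that*
$$\zeta(\lambda)>\frac{\omega(s)}{2-\eta}\qquad\text{and}\qquad \|s\|\le 40nK^3\eta^{-1}\|\Pi_\lambda s\| .$$

**Proof:** Put $\omega=\omega(s)$ and $y=\omega/(2-\eta)$. Write $s=s'+s''$, where $s''\in\mathcal E_y$ and $s'$ is the sum of the $\Pi_\lambda s$ with $\zeta(\lambda)>y$. It suffices to show that $\|s\|\le40K^3\eta^{-1}\|s'\|$. We may assume that $\|s'\|\le\|s\|/2$, so that $\|s\|/2\le\|s''\|\le3\|s\|/2$.

The quadratic form $F(u)=\omega\|Au\|^2-u^TAu$ vanishes at $s$, and it has norm at most $2K^2$. Hence
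$$F(s'')=F(s'')-F(s)\le2K^2\|s'\|\bigl(\|s\|+\|s''\|\bigr)\le5K^2\|s'\|\,\|s\| .$$
On the other hand $\omega(s'')\le(2-2\eta)y$. By (1.3),
$$F(s'')=\bigl(\omega-\omega(s'')\bigr)\|As''\|^2\ge\frac{\omega\eta}{2-\eta}\|s''\|^2\ge\frac{\eta}{8K}\|s\|^2 .$$
Comparing the two bounds proves the lemma. $\square$

The next proof moves through the spectrum from its low end. An induction of this kind, over individual eigenvalues, was used for the Barzilai–Borwein method by Raydan [R] and by Dai and Liao [DL].

**Proof of Theorem 1.2:** For $y>0$ let
$$V(y)=\max\bigl\{\|\Pi_\lambda s_l\|/\sigma_l:\ 1\le l\le N,\ \zeta(\lambda)\ge y\bigr\},$$
with $\max\emptyset=0$. The function $V$ is non-increasing, and it vanishes for $y>1$. We claim that
$$V(y)\le L\max\Bigl\{\frac{\|v_0\|}{\sigma_0},\ V\bigl((1+\eta/2)y\bigr)\Bigr\}.\tag{2.1}$$
Fix $l$ with $s_l\neq0$, and fix $\lambda$ with $\zeta(\lambda)\ge y$. Recall that $\Pi_\lambda s_l=Q_{l-1}(\lambda)\Pi_\lambda v_l$.

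Suppose first that $\omega_j\le2\zeta(\lambda)$ for all $j<l$. Then $|Q_{l-1}(\lambda)|\le1$ by (1.4). Condition (A1) with $k=0$ gives
$$\|\Pi_\lambda s_l\|\le\chi\|v_l\|\le\chi B\,\sigma_l\|v_0\|/\sigma_0 .$$

Otherwise let $k<l$ be the last index with $\omega_k>2\zeta(\lambda)$. At $\lambda$, the factors of index greater than $k$ have modulus at most $1$, and the factor of index $k$ has modulus at most $2K$. Condition (A1) with $Q=Q_{k-1}$ gives
$$\|\Pi_\lambda s_l\|\le2K\chi\,\|Q_{k-1}(A)v_l\|\le2K\chi B\,\frac{\sigma_l}{\sigma_k}\,\|s_k\| .$$
Now apply Lemma 2.1 to $s_k$. It yields an eigenvalue $\lambda'$ with
$$\zeta(\lambda')>\frac{2y}{2-\eta}\ge(1+\eta/2)y\qquad\text{and}\qquad\|s_k\|\le40nK^3\eta^{-1}\|\Pi_{\lambda'}s_k\| .$$
This proves (2.1).

Let $m$ be the least integer with $(1+\eta/2)^m>K$, so that $m\le1+4\eta^{-1}\log K$. Iterating (2.1) $m$ times from $y=1/K$ gives $V(1/K)\le L^m\|v_0\|/\sigma_0$. Finally, $\|r_k\|\le\|s_k\|\le n\sigma_kV(1/K)$. $\square$

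### 2.2. The case of a normal matrix.

**Proof of Theorem 1.3:** We may assume that no $s_k$ vanishes. If $N<2K^3$, the claim follows from $\|r_1\|\le\|v_1\|$, so let $N\ge2K^3$.

We first choose a threshold. For $y\in[1/K,1]$ put
$$G(y)=\sum_{j\le N:\ \omega_j\ge y}\omega_j\Bigl(2-\frac{\omega_j}{y}\Bigr).$$
For each $\omega\in[1/K,1]$ we have the identity
$$\int_{1/K}^{\omega}(2y-\omega)\,dy+K^{-2}(2-K\omega)=K^{-2}.$$
Take $\omega=\omega_j$, multiply by $\omega_j$ and sum over $j$. This gives
$$\int_{1/K}^1G(y)\,y\,dy+K^{-2}G(1/K)=K^{-2}\sum_{j\le N}\omega_j\ge NK^{-3}.$$
The left side is the integral of $G$ against a positive measure of mass at most one. We can therefore fix $y$ with $G(y)\ge NK^{-3}$. Let $S=\{j\le N:\omega_j\ge y\}$, which is not empty, and let $\tau=\max S$.

Put $\varepsilon=1/(NK)$, and call an eigenvalue *low* if $\zeta(\lambda)\ge y/(1+\varepsilon)$. At a low eigenvalue, the factors with $j\notin S$ have modulus at most one. For the other factors we use (1.4), the inequality $\log(1+t)\le t$ and the identity $|\lambda|^2=\operatorname{Re}\lambda/\zeta(\lambda)$:
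$$\log|Q_{\tau-1}(\lambda)|^2\le\operatorname{Re}\lambda\sum_{j\in S\setminus\{\tau\}}\omega_j\Bigl((1+\varepsilon)\frac{\omega_j}{y}-2\Bigr)\le\operatorname{Re}\lambda\,\bigl(2-G(y)\bigr)\le2-NK^{-3}.\tag{2.2}$$
In the middle inequality, the omitted index $\tau$ and the terms containing $\varepsilon$ each contribute at most $1$.

Let $s'$ be the projection of $s_\tau$ onto the low eigenvalues. By normality and the definition of $\omega_\tau$,
$$\sum_\lambda\operatorname{Re}\lambda\,\Bigl(1-\frac{\omega_\tau}{\zeta(\lambda)}\Bigr)\|\Pi_\lambda s_\tau\|^2=0 .$$
Every coefficient in this sum is at most $K$. Those of the eigenvalues that are not low are at most $-\varepsilon$, because $\omega_\tau\ge y$. Hence
$$\|s_\tau\|^2\le(1+K/\varepsilon)\|s'\|^2\le2NK^2\|s'\|^2 .$$
By (2.2), $\|s'\|\le e^{1-N/(2K^3)}\|v_\tau\|$. Since $\|r_\tau\|\le\|s_\tau\|$ and $e\sqrt2<4$, the theorem follows. $\square$

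### 2.3. A divergent example.

**Proof of Proposition 1.4:** We first construct a three-dimensional system on which a convergent Richardson iteration, interleaved with minimal residual steps, diverges. We then realize the Richardson iteration by BiCG.

*Step 1: the cycle.* For real $(\alpha,\varepsilon,w)$ near $(1,0,-1)$, the polynomial
$$(1-\alpha x)^2(1-x)(1-\varepsilon x)-w$$
has three simple roots near $2$ and $e^{\pm i\pi/3}$. Let $\psi$ be the real monic cubic with these roots, and let $M$ be multiplication by $x$ on $\mathbb R[x]/(\psi)$. Define
$$r=1,\qquad s=(I-\alpha M)r,\qquad r'=(I-M)s,\qquad s'=(I-\alpha M)r' .$$
Then $(I-\varepsilon M)s'=wr$. We look for an inner product in which $M$ is positive real, $\omega(s)=1$ and $\omega(s')=\varepsilon$.

We use the basis $(-s',s,r')$, in which the matrix of $M$ depends continuously on the parameters. At $(1,0,-1)$ it is the matrix $M_0$ below:
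$$M_0=\begin{pmatrix}1&0&1\\-1&1&0\\0&-1&1\end{pmatrix},\qquad G_0=\begin{pmatrix}10&10&-1\\10&21&8\\-1&8&8\end{pmatrix}.$$
The leading minors of $G_0$ are $10$, $110$ and $59$, so $G_0$ is positive definite. Put $W_0=G_0M_0+M_0^TG_0$ and $W_1=e_3e_3^TM_0+M_0^Te_3e_3^T$. Explicitly,
$$W_0=\begin{pmatrix}0&0&0\\0&26&18\\0&18&14\end{pmatrix},\qquad W_1=\begin{pmatrix}0&0&0\\0&0&-1\\0&-1&2\end{pmatrix}.$$

For real $t_1,t_2$, let $G$ be the symmetric solution of
$$GM+M^TG=W_0+t_1W_1+t_2e_1e_1^T .$$
It is unique, affine in $(t_1,t_2)$ and continuous in the parameters, because the eigenvalues of $M$ have positive real part. Our two requirements on $\omega$ become
$$\langle Ms,s\rangle_G-\|Ms\|_G^2=0,\qquad t_2/2-\varepsilon\|Ms'\|_G^2=0 .\tag{2.3}$$
This is an affine system in $(t_1,t_2)$.

At $(1,0,-1)$ we have $\langle M_0s,s\rangle_{G_0}=\|M_0s\|_{G_0}^2=13$. There the system reads $-t_1+at_2=0$, $t_2/2=0$, for some constant $a$, and it is nonsingular. So for nearby parameters (2.3) has a solution close to zero, and $G$ is positive definite. If $\varepsilon>0$, then $t_2>0$ by (2.3). The lower block of $W_0$ is positive definite, so $M$ is then positive real in this inner product.

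It remains to choose the parameters. First take $\varepsilon=0$, $w=-1$ and $\alpha$ slightly less than $1$. Each eigenvalue of $M$ satisfies $|1-\alpha\lambda|^2|1-\lambda|=1$. If we had $|1-\alpha\lambda|\ge1$, then (1.4) would give $2\zeta(\lambda)\le\alpha<1$ and hence $|1-\lambda|>1$, which is impossible. Thus $I-\alpha M$ has spectral radius less than one.

This property persists when we move to a small $\varepsilon>0$ and to $w$ slightly less than $-1$. Fix such parameters, and pass to an orthonormal basis. Alternating the map $I-\alpha M$ with minimal residual steps now produces the orbit
$$r\mapsto s\mapsto r'\mapsto s'\mapsto wr,\qquad |w|>1 .$$

*Step 2: the embedding.* Let $J$ be the adjacency matrix of the path with $N+1$ vertices, and put
$$A_t=\begin{pmatrix}\alpha^{-1}I+tJ&0\\-\alpha^{-1}\gamma\,s\,e_1^T&M\end{pmatrix},\qquad b=c=\begin{pmatrix}e_1\\0\end{pmatrix}.$$
Fix $\gamma>0$ small, independently of $N$. Then, for small $t$, the matrix $A_t$ has bounded norm and its symmetric part is bounded below, uniformly in $N$.

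For $t>0$ we have $c^Tf(A_t)b=e_1^Tf(\alpha^{-1}I+tJ)e_1$. This is the integral of $f$ against a positive measure with $N+1$ atoms in $[\alpha^{-1}-2t,\alpha^{-1}+2t]$. By Appendix A.1 there is no breakdown in the first $N$ steps. The roots of the orthogonal polynomials $P_k$ lie in the same interval, so $P_k\to(1-\alpha x)^k$ as $t\to0$.

Now $(I-\alpha A_0)b=(0,\gamma s)$, and $A_0$ acts as $M$ on vectors of the form $(0,u)$. The function $\omega$ is continuous at nonzero vectors. By induction on $k\in\{1,\dots,N\}$, as $t\to0$,
$$P_k(A_t)b\to\bigl(0,\gamma(I-\alpha M)^kr\bigr),\qquad r_{2j}\to(0,\gamma w^jr),\qquad r_{2j+1}\to(0,\gamma w^jr') .$$
Choose $t$ small enough, depending on $N$, and rescale so that $\nu(A)=1$. This completes the proof. $\square$

## 3. Bi-CGSTAB with a Gaussian shadow vector.

We now apply the results of Subsection 1.3 to the algorithm (1.1). The shadow vector $c$ is a standard Gaussian vector in $\mathbb R^n$, while $A$ and $b$ are fixed. Probabilities refer to $c$, and $\delta\in(0,1)$ is arbitrary. We first state the results on the residuals, and then the properties of the BiCG polynomials from which they follow.

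### 3.1. Convergence of the residuals.

**Theorem 3.1:** [The GMRES rate.] *Let $A$ be positive real and satisfy (A0), and put*
$$\Gamma=\frac{2nK\chi}{\delta\Delta\eta}.$$
*Almost surely Bi-CGSTAB does not break down. With probability at least $1-\delta$,*
$$\|r_k\|\le\Gamma^{\,C\eta^{-1}\log(2K)}\,E_k\qquad\text{for all }k\ge0 .\tag{3.1}$$
*In particular this applies to every normal positive real matrix, with $\chi=1$ and $\eta\ge1/2$.*

The bound holds at every step, and it reflects the whole spectrum, including clusters and outliers. The dimension, the gap and the failure probability enter the iteration count only through $\log\Gamma$.

**Corollary 3.2:** *Let $0<\epsilon<1$, and put $\ell=\log(2/\epsilon)+\eta^{-1}\log(2K)\log\Gamma$. On the event (3.1), we have $\|r_k\|\le\epsilon$ for all*

- *(i) $k\ge CK\ell$, in general;*
- *(ii) $k\ge C\sqrt K\,\ell$, if the spectrum is real;*
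- *(iii) $k\ge C(1+\|S\|)\ell$, if $A=I+S$ with $S^T=-S$.*

*On the same event, let $b_*=\min_\lambda\|\Pi_\lambda b\|$ and let $r_k^{\rm G}$ be the GMRES residuals for the same $b$. If $b_*>0$, then*
$$\|r_k\|\le\Gamma^{\,C\eta^{-1}\log(2K)}\,\chi\,b_*^{-1}\,\|r_k^{\rm G}\|\qquad\text{for all }k .$$

Without any reference to the gap we obtain the following.

**Theorem 3.3:** [Arbitrary normal spectra.] *Let $A$ be normal and positive real, and let $0<\epsilon<1$. With probability at least $1-\delta$, Bi-CGSTAB produces a residual of norm at most $\epsilon$ within $CK^3\log\bigl(2nK/(\delta\epsilon)\bigr)$ steps.*

**Remark:** Suppose that $\omega_k=\omega(s_k)$ is replaced by $\omega_k=t\,\omega(s_k)$, where $0<t\le1$ and $t\vartheta(A)<2$. Then Theorems 1.2 and 3.1 hold with $\eta=1-t\vartheta(A)/2$. The only change in the proofs is that the threshold in Lemma 2.1 becomes $t\,\omega(s)/(2-\eta)$. Since $\vartheta(A)\le K$, such a damping gives (3.1) for every diagonalizable positive real matrix.

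**Remark:** We do not decide whether the undamped method satisfies (3.1) when $\vartheta(A)\ge2$. Proposition 1.4 concerns $c=b$ and does not answer this question. We also do not decide whether $\Delta$ can be removed from (3.1), and we make no claim about floating point arithmetic.

### 3.2. Behaviour of the BiCG polynomials.

Let $A$ be diagonalizable. Put $b_\lambda=\|\Pi_\lambda b\|$, $\Lambda=\{\lambda:b_\lambda>0\}$ and $d=|\Lambda|$. The normalization needed in (A1) turns out to be
$$\sigma_k^2=\sum_{\lambda\in\Lambda}b_\lambda|P_k(\lambda)|^2,\qquad0\le k<d .\tag{3.2}$$
The weights are $b_\lambda$ rather than $b_\lambda^2$, because the shadow vector has components of order one in all directions. Each $\sigma_k$ is positive, since $P_k$ is a nonzero polynomial of degree less than $d$.

**Proposition 3.4:** *Let $A$ be diagonalizable and positive real, and put $H=70n^3\chi/\delta$. Almost surely Bi-CGSTAB runs without breakdown until step $d$, and $s_d=0$. With probability at least $1-\delta$, both of the following hold.*

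*(i) For all $k<d$,*
$$\sigma_k/\sigma_0\le3nKH^2E_k\qquad\text{and}\qquad\|P_k(A)b\|\le3n^2\chi KH^2E_k .$$

*(ii) The vectors $v_k=P_k(A)b$, $0\le k<d$, satisfy (A1) with the numbers (3.2) and with $B=24n^4\chi KH^4/\Delta$.*

Assertion (i) serves to identify the rate. Assertion (ii) is the property that controls the stabilizing polynomial.

## 4. The BiCG polynomials of a Gaussian shadow vector.

In this section we prove Proposition 3.4. For $\lambda\in\Lambda$ put
$$u_\lambda=\Pi_\lambda b/b_\lambda,\qquad g_\lambda=c^Tu_\lambda,\qquad w_\lambda=b_\lambda g_\lambda .$$
The functional that defines the BiCG polynomials (see Appendix A.1) is
$$\mu(f)=c^Tf(A)b=\sum_{\lambda\in\Lambda}w_\lambda f(\lambda).$$
For $z\notin\Lambda$ we write
$$T_z(f)=\sum_{\lambda\in\Lambda}\frac{w_\lambda f(\lambda)}{z-\lambda}.$$

### 4.1. An anti-concentration estimate.

Let $\xi_1,\dots,\xi_d$ list the following real Gaussian variables: $g_\lambda$ for real $\lambda\in\Lambda$, and $\operatorname{Re}g_\lambda$ and $\operatorname{Im}g_\lambda$ for $\lambda\in\Lambda$ with $\operatorname{Im}\lambda>0$. Then $\xi_i=c^Tf_i$, where $f_i$ is $u_\lambda$, $\operatorname{Re}u_\lambda$ or $\operatorname{Im}u_\lambda$.

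Consider a real linear combination of the $f_j$ in which $f_i$ has coefficient one. Its image under the corresponding $\Pi_\lambda$ has norm at least $1/2$, so the combination has norm at least $1/(2\chi)$. Hence the conditional standard deviation of $\xi_i$ given the other variables is at least $1/(2\chi)$. It follows that
$$\mathbb P\bigl(|\xi_i-a|\le t\ \big|\ \xi_j,\ j\ne i\bigr)\le2\chi t\tag{4.1}$$
for every $t>0$ and every complex number $a$ determined by the other variables.

Let $\phi$ be a function without zeros on $\Lambda$, and let $k\le d$. The Cauchy–Binet formula gives
$$D_k(\phi):=\det\bigl(\mu(\phi\,x^{i+j})\bigr)_{0\le i,j<k}=\sum_{\substack{S\subset\Lambda\\|S|=k}}\ \prod_{\lambda\in S}w_\lambda\phi(\lambda)\prod_{\{\lambda,\lambda'\}\subset S}(\lambda-\lambda')^2 .$$
This is a nonzero polynomial of degree at most one in each $w_\lambda$. The $w_\lambda$ are obtained from the $\xi_i$ by an invertible complex linear map. So $D_k(\phi)$ is a nonzero polynomial in $\xi$, of degree at most two in each $\xi_i$, and almost surely it does not vanish.

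Taking $\phi=1$ and $\phi=x$ shows, by Appendix A.1, that there is no breakdown. By uniqueness $P_d=\prod_{\lambda\in\Lambda}(1-x/\lambda)$, so $s_d=0$.

The next lemma says that there is little cancellation in the sum $T_z(P_k^2)$. It rests on the elementary bound for the logarithmic derivative of a rational function that underlies the lemmas of Boole and Cartan.

**Lemma 4.1:** *Fix $z\notin\Lambda$ and $0\le k<d$. With probability at least $1-32n\chi/H$,*
$$\sigma_k^2\le nH\,\max_{\lambda\in\Lambda}|z-\lambda|\ \bigl|T_z(P_k^2)\bigr| .$$

**Proof:** Regard the $w_\lambda$ as independent complex variables, and put
$$e=\frac{D_{k+1}\bigl(1/(z-x)\bigr)}{D_k(z-x)},$$
with $D_0=1$. Consider the matrix of the bilinear form $T_z(fg)$ in the basis
$$1,\quad(z-x),\quad(z-x)x,\quad\dots,\quad(z-x)x^{k-1}.$$
Its determinant is the numerator of $e$. The minor obtained by deleting the first row and column is the denominator.

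When the denominator is nonzero, the form $T_z(p^2)$ therefore has a unique critical point $p$ on the affine space $\{\deg p\le k,\ p(z)=1\}$. By the Schur complement formula, the critical value is $e$. Since $p$ is critical, differentiation gives
$$e=T_z(p^2),\qquad\frac{\partial e}{\partial w_\lambda}=\frac{p(\lambda)^2}{z-\lambda}.\tag{4.2}$$
The equations for the critical point are $\mu(pf)=0$ for $\deg f<k$. Almost surely $D_k(1)\ne0$, and then $p$ is a nonzero multiple of $P_k$.

Fix all the $\xi_j$ except $\xi_i$. Almost surely, $e$ is then a ratio of two nonzero polynomials of degree at most two in $\xi_i$. Hence
$$\Bigl|\frac{\partial e}{\partial\xi_i}\Bigr|\le|e|\sum_a\frac1{|\xi_i-a|},$$
where $a$ runs over at most four roots. By (4.1) with $t=4/H$, the right side is at most $H|e|$ outside an event of probability $32\chi/H$.

Suppose that this bound holds for every $i$. The operator $b_\lambda\,\partial/\partial w_\lambda$ equals either $\partial/\partial\xi_i$ or $\frac12(\partial/\partial\xi_i\pm\sqrt{-1}\,\partial/\partial\xi_j)$. So (4.2) gives
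$$b_\lambda|p(\lambda)|^2\le H\,|z-\lambda|\,|T_z(p^2)|\qquad\text{for all }\lambda\in\Lambda .$$
This inequality is homogeneous in $p$. Replace $p$ by $P_k$ and sum over $\lambda$. $\square$

### 4.2. Proof of Proposition 3.4.

Put $h=\Delta/(4n)$, and $z_\lambda=\lambda+h$ for $\lambda\in\Lambda$. The point $z_\lambda$ is at distance $h$ from $\lambda$. It is at distance at least $3nh$ from the other points of $\Lambda$, and at distance at most $3K$ from all of them.

Let $R=3nKH$, and let $\Omega$ be the event on which
$$\sigma_k^2\le R\,|T_z(P_k^2)|\quad\text{for all }k<d\text{ and all }z\in\{0\}\cup\{z_\lambda:\lambda\in\Lambda\},\tag{4.3}$$
$$H^{-1}\le|g_\lambda|\le H\quad\text{for all }\lambda\in\Lambda .\tag{4.4}$$
By Lemma 4.1, (4.3) fails with probability at most $64n^3\chi/H$. By (4.1) and $\mathbb E|g_\lambda|^2=1$, (4.4) fails with probability at most $3n\chi/H$. Thus $\mathbb P(\Omega)\ge1-\delta$. The rest of the proof is deterministic and takes place on $\Omega$.

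*Assertion (i).* Let $\deg q\le k$ and $q(0)=1$. The polynomial $(P_k-q)/x$ has degree less than $k$, so $T_0(P_k^2)=T_0(P_kq)$. By (4.3), (4.4), the bound $|\lambda|\ge1$ and the Cauchy–Schwarz inequality,
$$\sigma_k^2\le RH\sum_{\lambda\in\Lambda}b_\lambda|P_k(\lambda)q(\lambda)|\le RH\,\sigma_k\sigma_0\max_{\Lambda}|q| .$$
This is the first bound. The second follows from
$$\|P_k(A)b\|\le\sum_\lambda b_\lambda|P_k(\lambda)|\le\sigma_0\sigma_k\qquad\text{and}\qquad\sigma_0^2\le n\chi .$$

*Assertion (ii).* Let $k\le l<d$ and $\deg Q\le k$. We use a classical property of functions of the second kind. If $\deg f\le j$, then $(f(x)-f(z))/(z-x)$ is a polynomial in $x$ of degree less than $j$, and so
$$T_z(fP_j)=f(z)\,T_z(P_j).$$
Applying this to each of the four factors gives the identity
$$T_z(QP_l)\,T_z(P_k^2)=T_z(QP_k)\,T_z(P_kP_l).\tag{4.5}$$
Indeed, both sides equal $Q(z)P_k(z)T_z(P_k)T_z(P_l)$.

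Choose $\lambda\in\Lambda$ to maximize $|w_\lambda Q(\lambda)P_l(\lambda)|$, call the maximum $m$, and take $z=z_\lambda$. The term of index $\lambda$ dominates the sum $T_z(QP_l)$:
$$|T_z(QP_l)|\ge\frac mh-\frac{(n-1)m}{3nh}\ge\frac m{2h}.$$
By (4.4), $\|Q(A)v_l\|\le nHm$. Hence
$$\|Q(A)v_l\|\le2nHh\,|T_z(QP_l)| .\tag{4.6}$$

The other three factors in (4.5) are estimated by (4.3), (4.4) and the Cauchy–Schwarz inequality:
$$|T_z(P_k^2)|\ge\frac{\sigma_k^2}{R},\qquad|T_z(P_kP_l)|\le\frac Hh\,\sigma_k\sigma_l,\qquad|T_z(QP_k)|\le\frac Hh\,n\chi\,\|Q(A)v_k\| .$$
For the last bound we used $b_{\lambda'}|Q(\lambda')P_k(\lambda')|=\|\Pi_{\lambda'}Q(A)v_k\|$ for each $\lambda'\in\Lambda$. Inserting these estimates and (4.5) in (4.6), we obtain
$$\|Q(A)v_l\|\le\frac{2n^2\chi RH^3}{h}\,\frac{\sigma_l}{\sigma_k}\,\|Q(A)v_k\| .$$
The constant equals $24n^4\chi KH^4/\Delta$, as claimed. $\square$

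**Remark:** The event $\Omega$ does not depend on $Q$. This matters, because the polynomial to which (A1) is applied is itself a function of $c$.

## 5. Proof of Theorems 3.1 and 3.3 and of Corollary 3.2.

**Proof of Theorem 3.1:** The absence of breakdown is part of Proposition 3.4. The bound is trivial for $k=0$, and $r_k=0$ for $k\ge d$.

Work on the event of Proposition 3.4. By assertion (ii), Theorem 1.2 applies with $N=d-1$ and $v_k=P_k(A)b$. Together with assertion (i) it gives, for $1\le k<d$,
$$\|r_k\|\le3n^2KH^2\,L^{1+4\eta^{-1}\log K}\,E_k .$$
Since $\Gamma\ge2$, each of $H$, $B$ and $L$ is at most $\Gamma^C$. This proves (3.1). $\square$

**Proof of Corollary 3.2:** Assertion (i) follows from (1.5). If the spectrum is real, it lies in $[1,K]$, and Chebyshev polynomials give $E_k\le2e^{-2k/\sqrt K}$. This proves (ii).

In case (iii) put $a=1+\|S\|$. The spectrum lies on the segment joining $1-ia$ to $1+ia$. The Chebyshev polynomials of this segment give
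$$E_k\le\frac1{\sinh\bigl(k\operatorname{arsinh}(1/a)\bigr)}\le\frac1{\sinh\bigl(k/(2a)\bigr)},$$
and (iii) follows.

Finally, $r_k^{\rm G}=q(A)b$ for a polynomial $q$ with $\deg q\le k$ and $q(0)=1$. Therefore
$$\chi\|r_k^{\rm G}\|\ge\max_\lambda\|\Pi_\lambda r_k^{\rm G}\|\ge b_*E_k .\qquad\square$$

**Proof of Theorem 3.3:** Here $\chi=1$. On the event of Proposition 3.4, assertion (i) and $E_k\le1$ give $\|v_k\|\le Cn^8K\delta^{-2}$ for all $k<d$. This bound does not involve $\Delta$.

If $N\ge d$, the method has terminated by step $N$. Otherwise Theorem 1.3 gives
$$\min_{k\le N}\|r_k\|\le Cn^8K^2\delta^{-2}\sqrt N\,e^{-N/(2K^3)}\le Cn^8K^{7/2}\delta^{-2}\,e^{-N/(4K^3)} .$$
The right side is at most $\epsilon$ once $N\ge CK^3\log\bigl(2nK/(\delta\epsilon)\bigr)$. $\square$

## A. Appendix

### A.1. The polynomial form of Bi-CGSTAB.

The following facts are classical; see [V] and [Gu]. Let $\mu(f)=c^Tf(A)b$. Suppose that, for $1\le k\le N$, both Hankel matrices
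$$\bigl(\mu(x^{i+j})\bigr)_{0\le i,j<k}\qquad\text{and}\qquad\bigl(\mu(x^{i+j+1})\bigr)_{0\le i,j<k}$$
are nonsingular. Then for each $k\le N$ there is a unique polynomial $P_k$ of degree at most $k$ such that
$$P_k(0)=1,\qquad\mu(P_kf)=0\quad\text{whenever }\deg f<k .$$
Its degree is exactly $k$.

Suppose also that the step $\omega(s)$ is nonzero for every $s\ne0$, as is the case for positive real $A$. Then the recurrences (1.1) compute $s_1,\dots,s_N$ without division by zero. The vectors $s_k$ and $r_k$ are those of (1.6) with $v_k=P_k(A)b$. If $s_N=0$, the system is solved and the method stops.

### A.2. Bounds on the index $\vartheta$.

**Lemma A.1:** *Let $A$ be diagonalizable and positive real, with spectrum in the sector $|\arg\lambda|\le\varphi<\pi/2$. Then*
$$\vartheta(A)\le1+\frac{\chi-1}{\cos\varphi}.$$
*If the spectrum is real, then also $\vartheta(A)\le(1+\chi)/2$.*

**Proof:** For $s\in\mathcal E_y$, the number $\omega(s)$ is a Rayleigh quotient of the restriction of $A^{-1}$ to $\mathcal E_y$. The complexification of $\mathcal E_y$ has a basis of eigenvectors with condition number at most $\chi$. By the polar decomposition, the restriction is unitarily equivalent to $YDY^{-1}$. Here $Y$ is Hermitian with spectrum in $[1,\chi]$, and $D$ is diagonal with entries $1/\lambda$, where $\zeta(\lambda)\le y$.

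The Rayleigh quotients of $D$ have real part at most $y$, and $\|D\|\le y/\cos\varphi$. Moreover
$$YDY^{-1}-D=\Bigl[Y-\tfrac{1+\chi}2I,\ D\Bigr]Y^{-1}$$
has norm at most $(\chi-1)\|D\|$. This proves the first bound.

For real spectrum, $\|D-\frac y2I\|\le y/2$. Hence $\|YDY^{-1}-\frac y2I\|\le\chi y/2$, which proves the second bound. $\square$

Thus (A0) holds whenever $\chi<1+\cos\varphi$, and for real spectrum whenever $\chi<3$.
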